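\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\P{\mathbb P}\def\A{\mathbb A}
\def\K{\mathbb K}\def\L{\mathbb L}\def\O{\mathscr O}\def\F{\mathcal F}
\def\DT{\mathsf{DT}}\def\PT{\mathsf{PT}}\def\M{\mathsf M}
\def\bT{\mathbf T}\def\bH{\mathbf H}\def\tr{\mathrm{tr}}\def\D{\mathrm D}
\def\lExt{\mathscr E\!xt}
\newcommand{\qq}[1]{\langle #1\rangle}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\coker}{coker}
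\DeclareMathOperator{\Map}{Map}

\title[Local DT/PT without stability and an irrational series]
{The local DT/PT correspondence without stability\\ and an irrational stable pair series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the higher rank local DT/PT correspondence of Beentjes--Ricolfi to every
coherent sheaf without zero-dimensional subsheaves on a Calabi--Yau $3$-fold. No
stability, coprimality or further bound on the homological dimension is required.
We then show that the reduced local series need not be rational, even in rank one.
This answers a question of Beentjes--Ricolfi. The counterexample is an explicit
local complete intersection curve supported on three rational curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective Calabi--Yau $3$-fold. Two facts govern the
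Donaldson--Thomas (DT) series of $X$. After division by a power of the MacMahon
function $\M(q)=\prod_{m\geq1}(1-q^m)^{-m}$ it becomes the Pandharipande--Thomas
(PT) series, and the latter is rational. Both facts are due to Bridgeland
\cite{Br1} in rank one and to Toda \cite{To} in higher rank.

Beentjes and Ricolfi localised the first fact at a sheaf. Let $\F$ be torsion free
and slope stable, of rank $r$ prime to its degree, and of homological dimension at
most one. By \cite[Thm.~B]{BR},
\begin{equation}\label{BRformula}
\DT_\F(q)=\M((-1)^rq)^{r\chi(X)}\cdot\PT_\F(q).
\end{equation}
The two series count zero-dimensional quotients of $\F$ and of $\lExt^1(\F,\O_X)$,
weighted by the Behrend functions of the ambient moduli spaces. In
\cite[Sec.~6.3]{BR} they asked whether the second fact localises too, that is,
whether $\PT_\F(q)$ is rational.

We show that the first fact localises in much greater generality, and that the
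second does not localise.

\subsection{Main results}
Let $\F$ be a coherent sheaf with no non-zero zero-dimensional subsheaf. Choose a
presentation $E_1\to E_0\to\F\to0$ by vector bundles and put
\[
\F^\tr=\coker(E_0^*\to E_1^*),\qquad e=\rk E_0-\rk E_1.
\]
The sheaf $\F^\tr$ is the Auslander transpose \cite{ABr}. A zero-dimensional
quotient of $\F$ has a kernel $K$. A zero-dimensional quotient
$\F^\tr\twoheadrightarrow P^\D$ determines an extension $\F\to J\to P[-1]$
(Section~\ref{sec:J}). Let $\nu$ be the Behrend function \cite{Beh} of Lieblich's
stack of complexes without negative self-extensions \cite{Li}, and set
\begin{align*}
\DT_\F(q)&=-\sum_{n\geq0}\chi\bigl(\Quot_X(\F,n),\nu(K)\bigr)q^n,\\
\PT_\F(q)&=-\sum_{n\geq0}\chi\bigl(\Quot_X(\F^\tr,n),\nu(J)\bigr)q^n.
\end{align*}
The sign accounts for scalar automorphisms. The second series depends on the
presentation.

\begin{thm}\label{thmA}
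Let $\F$ be a coherent sheaf of rank $r\geq0$ on $X$ with no non-zero
zero-dimensional subsheaf. For every presentation of $\F$ one has
\[
\DT_\F(q)=\M((-1)^rq)^{e\chi(X)}\cdot\PT_\F(q).
\]
\end{thm}

This covers all torsion free sheaves, and all pure sheaves of dimension one or two.
If $\F$ has homological dimension at most one, we always take $E_1\to E_0$
injective. Then $\F^\tr=\lExt^1(\F,\O_X)$ and $e=r$, so \eqref{BRformula} holds
with none of its other hypotheses. In homological dimension two, $e$ is smaller
than the rank. We do not treat sheaves with zero-dimensional torsion, for which $J$
can have negative self-extensions.

\begin{thm}\label{thmB}
Let $X$ be a smooth Weierstrass Calabi--Yau $3$-fold over $\P^1\times\P^1$. There
is a connected local complete intersection curve $C\subset X$, supported on three
smooth rational curves, such that
\[
\PT_{\mathscr I_C}(q)=\frac{\DT_{\mathscr I_C}(q)}{\M(-q)^{\chi(X)}}
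\]
is not the expansion of a rational function.
\end{thm}

The equations of $C$ are in Section~\ref{sec:curve}. Corollary~\ref{cor:rank}
gives examples in every positive rank.

To prove Theorem~\ref{thmB} we reduce modulo $3$ and localise with respect to a
group $\C^\times\times\mu_3$. At a fixed stable pair, the Behrend function is a
sign determined by a rank two bundle on $\P^1$. This sign jumps along a
hypersurface in the space of positions of the points. The jumping locus contributes
one coefficient of the logarithm of a two-variable series of reverse plane
partitions. We compute that coefficient and find an irrational algebraic function.

\subsection{Previous work}
The unweighted form of \eqref{BRformula} is due to Stoppa--Thomas \cite{ST} for
ideals of curves, and to Gholampour--Kool \cite{GK} for torsion free sheaves of
homological dimension at most one, stable or not. Our proof of Theorem~\ref{thmA}
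follows the Hall algebra method of \cite{Br1,To,BR}. What is added is the identity
of Proposition~\ref{prop:Hall}, which has an extra factor coming from the second
syzygy of $\F$.

The series $\PT_{\mathscr I_C}$ is rational when the class of $C$ is irreducible
\cite{PT2}, \cite[Sec.~6.3]{BR}. Oberdieck \cite{Ob} proved rationality of the
contribution of any fixed \emph{cycle}. Theorem~\ref{thmB} shows that the cycle
cannot be replaced by a subscheme. We do not discuss the rationality of the
unweighted series.

On $\mathrm{Hilb}^n\A^3$, neither the parity of the tangent space \cite{GGGL} nor
the Behrend function \cite{JKS} is constant. We use a related phenomenon on an
infinite sequence of moduli spaces. Our parity formula (Lemma~\ref{lem:parity}) is
a weight two analogue of a theorem of Behrend--Fantechi \cite{BF}, and follows from
a theorem of Denef--Loeser \cite{DL}. Torus weights are also used to control
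monodromy and Behrend functions in \cite{Ji}.

\subsection*{Conventions}
The ground field is $\C$. The Calabi--Yau condition includes $H^1(X,\O_X)=0$. For a
zero-dimensional sheaf $P$ we write $\ell(P)$ for its length and
$P^\D=\lExt^3(P,\O_X)$. Cones and fibres are taken in the dg enhancement of
$D^b(X)$, and $\Map$ denotes the stack of morphisms there. We put $\qq j=1-q^j$ and
$(q)_j=\qq1\cdots\qq j$.

\section{The local DT/PT correspondence}

This section contains the proof of Theorem~\ref{thmA}.

\subsection{Complexes attached to the transpose}\label{sec:J}
The sheaf $\F$ has positive depth at every closed point. Hence
$E_2=\ker(E_1\to E_0)$ is locally free, of rank $k=r-e$. For $P\in\Coh_0(X)$,
duality identifies $\RHom(P[-2],\F)$ with the complex
\[
\Hom(E_2^*,P^\D)\to\Hom(E_1^*,P^\D)\to\Hom(E_0^*,P^\D)
\]
in degrees $-1,0,1$. Its cocycles of degree zero are $\Hom(\F^\tr,P^\D)$, so
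\begin{equation}\label{map}
\Map(P[-2],\F)=\bigl[\Hom(\F^\tr,P^\D)/\Hom(E_2^*,P^\D)\bigr].
\end{equation}
This holds in flat families of $P$, over which the spaces $\Hom(E_i^*,P^\D)$ form
vector bundles. For $\zeta\colon\F^\tr\to P^\D$, let $J_\zeta$ be the cone of the
corresponding morphism $P[-2]\to\F$. When $\zeta$ is surjective, this is the
complex $J$ of the Introduction.

\subsection{The Hall algebra identity}
Let $\mathscr A\subset D^b(X)$ be the heart generated by
$\mathscr C=\Coh_0(X)[-1]$ and the sheaves with no zero-dimensional subsheaf
\cite[Sec.~2.2]{Br1}. It is the tilt at an open torsion pair, so it is open in
Lieblich's stack \cite[Thm.~A.8]{AB}. It therefore has a motivic Hall algebra
\cite[Sec.~2.5]{To}, \cite[App.~B]{BCR}, which we complete with respect to the
number of points. All the objects $K$ and $J_\zeta$ lie in $\mathscr A$. Define
\[
\delta_{\DT}=[\Quot_X(\F)\xrightarrow{K}\mathscr A],\qquad
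\delta_{\PT}=[\Quot_X(\F^\tr)\xrightarrow{J}\mathscr A],\qquad
\delta_k=\sum_{n\geq0}\L^{kn}[\mathscr C_n\to\mathscr A],
\]
where $\mathscr C_n\subset\mathscr C$ is the part of length $n$. The first two
morphisms need not be injective. Their sources are schemes, so the elements are
regular, and this is all we need.

\begin{prop}\label{prop:Hall}
One has $\delta_{\DT}\star\delta_k=\delta_0\star\delta_{\PT}$.
\end{prop}

\begin{proof}
Let $\mathscr U$ be the stack of tuples $(P,\zeta,Q,s)$, where $P,Q\in\Coh_0(X)$,
$\zeta\colon\F^\tr\to P^\D$ and $s\colon J_\zeta\to Q$. Taking the fibre of $s$
maps $\mathscr U$ to $\mathscr A$. Let $\mathscr U^+$ be the open substack where
$\F\to J_\zeta\to Q$ is surjective, and $\mathscr U^-$ the one where $\zeta$ is
surjective. By the definition of the Hall product,
$[\mathscr U^-]=\delta_0\star\delta_{\PT}$.

Fix $P$, $\zeta$ and a quotient $\F\twoheadrightarrow Q$ with kernel $K$. Extending
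this quotient to $J_\zeta$ is the same as giving a null-homotopy of
$P[-2]\to\F\to Q$, that is, a lift $P[-2]\to K$ of $\zeta$. The fibre of $s$ is the
cone of this lift. Thus $\mathscr U^+$ maps to the stack defining
$\delta_{\DT}\star\delta_0$, and this map is a base change of
\[
\Hom(\F^\tr,P^\D)\to\Map(P[-2],\F).
\]
By \eqref{map} it is a torsor under a vector bundle of rank $k\ell(P)$. Hence
$[\mathscr U^+]=\delta_{\DT}\star\delta_k$.

It remains to compare $\mathscr U^+$ and $\mathscr U^-$. Take
$(P',\zeta',Q',s')\in\mathscr U^-$. Let $Q\subset Q'$ be the image of $\F$ and put
$R=Q'/Q$. The composite $J_{\zeta'}\to R$ vanishes on $\F$. Since $\Map(\F,R)$ is
discrete, it factors canonically through a morphism $P'[-1]\to R$. This defines an
extension $0\to R\to P\to P'\to0$. Let $\zeta$ be the composite of $\zeta'$ with
$P'^\D\subset P^\D$. Then $J_\zeta$ is the fibre of $J_{\zeta'}\to R$, and we obtain
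a homotopy cartesian square
\[
\begin{array}{ccc}
J_\zeta&\xrightarrow{\ s\ }&Q\\
\downarrow&&\downarrow\\
J_{\zeta'}&\xrightarrow{\ s'\ }&Q'.
\end{array}
\]
So $(P,\zeta,Q,s)\in\mathscr U^+$, and $s$ and $s'$ have the same fibre. This
construction is a morphism of stacks on the flattening stratification of
$\mathscr U^-$ for $R$.

Conversely, take $(P,\zeta,Q,s)\in\mathscr U^+(\C)$. Define $P'^\D$ to be the image
of $\zeta$, and let $R=\ker(P\to P')$. The fibre of $J_\zeta\to J_{\zeta'}$ is
$R[-1]$. Define $Q'$ as the homotopy pushout in the square. It is an extension of
$R$ by $Q$, and the image of $\F$ in it is $Q$. Homotopy pushout and pullback
squares coincide, so the two constructions are inverse equivalences on groupoids of
$\C$-points. Therefore $[\mathscr U^+]=[\mathscr U^-]$.
\end{proof}

\subsection{Integration}
Weighting by $\nu$ defines a Poisson homomorphism $I$ from the semi-classical Hall
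algebra of $\mathscr A$ to the Poisson torus \cite[Sec.~2.6]{To},
\cite[Thm.~5.2]{Br2}. In the torus, let $c_m$ be the generator attached to
$\mathscr C_m$. For a generator $c$ of rank $r$ we have
\[
c_m\star c=(-1)^{rm}q^mc,\qquad\{c_m,c\}=(-1)^{rm}rm\,q^mc.
\]
By Joyce's no-poles theorem, $(\L-1)\log\delta_0$ is regular. Its integral is
$-\sum\mathsf N_mc_m$, where
$\exp\bigl(-\sum m\mathsf N_mq^m\bigr)=\M(q)^{\chi(X)}$; see
\cite[Sec.~5.3]{BR}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\mathcal H_k=[\Quot_X(\O_X^k)\to\mathscr C]$, where a quotient $Q$ is sent to
$Q[-1]$. The element $\delta_k$ is the class of the stack of all maps
$\O_X^k\to Q$. Factoring such a map through its image gives
$\delta_k=\mathcal H_k\star\delta_0$, as in \cite[Lemma~4.3]{Br1}.
Proposition~\ref{prop:Hall} now reads
\[
\delta_{\DT}\star\mathcal H_k=\delta_0\star\delta_{\PT}\star\delta_0^{-1}
=\exp\{(\L-1)\log\delta_0,-\}\,(\delta_{\PT}).
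\]
The right hand side integrates to $-\M((-1)^rq)^{r\chi(X)}\PT_\F(q)$.

By \cite[Thm.~A]{BR}, the virtual Euler characteristics of $\Quot_X(\O_X^k,n)$ have
generating series $\M((-1)^kq)^{k\chi(X)}$. The map from this Quot scheme to
$\mathscr C_n$ is smooth of relative dimension $kn$. So the coefficients of
$I(\mathcal H_k)$ are those of $\M(q)^{k\chi(X)}$, and the left hand side
integrates to $-\M((-1)^rq)^{k\chi(X)}\DT_\F(q)$. Since $r-k=e$, the theorem
follows.
\end{proof}

\section{Tools for the proof of Theorem~\ref{thmB}}

\subsection{The curve}\label{sec:curve}
Let $S=\P^1\times\P^1$, let $p\colon Y\to S$ be the total space of $K_S$, and let
$\pi\colon Y\to B=\P^1$ be the projection to the first factor. The open set
$\pi^{-1}(\A^1)$ has two charts, with coordinates $(t,x,y)$ and
$(t,x',y')=(t,x^{-1},x^2y)$. The involution $\iota(t,x,y)=(t^{-1},x,t^2y)$ of $Y$
exchanges the fibres over $0$ and $\infty$. Define
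\[
C_0=\overline{V(x^3,y^3)},\qquad C_1=\overline{V(y^3-tx^3,\ t^2x^3)},\qquad
C=C_2=C_1\cup\iota(C_1).
\]
The curve $C_0$ is a thickening of the section $x=y=0$. The curve $C_1$ has one
more component, lying over $t=0$. In the second chart it has ideal
$(t-x'^9y'^3,\,y'^6)$. All three curves are local complete intersections, and they
coincide over $\C^\times\subset B$.

Let $X\to S$ be as in Theorem~\ref{thmB}. Its zero section has normal bundle $K_S$.
The fibrewise exponential identifies analytic neighbourhoods of $S$ in $Y$ and in
$X$, and it is algebraic on each infinitesimal neighbourhood. We may thus view $C$
in $X$. Since $K_S$ is negative, every proper curve in $Y$ is supported on $S$. So
the one-dimensional sheaves supported on $S$ form isomorphic open substacks of the
stacks of sheaves on $X$ and on $Y$, and we can compute $\nu$ on $Y$.

A \emph{modification} of $\O_{C_i}$ is a pure sheaf $G\supset\O_{C_i}$ such that
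$G/\O_{C_i}$ has finite length. The points of
$\mathcal P_n=\Quot_X(\lExt^1(\mathscr I_C,\O_X),n)$ are the modifications of $\O_C$
of length $n$, and $J=[\O_X\to G]$. By \cite[Thm.~2.7]{PT1} and
\cite[Thm.~3.1]{Br1}, $-\nu(J)=(-1)^{\chi(G)}\nu(G)$. Hence
\begin{equation}\label{PTG}
\PT_{\mathscr I_C}(-q)=\pm\sum_{n\geq0}\chi(\mathcal P_n,\nu(G))\,q^n.
\end{equation}

\subsection{A parity formula}
Let $\mathbb G_m$ act on $Y$ with weights $(0,1,1)$ on $(t,x,y)$.

\begin{lemma}\label{lem:parity}
Let $G$ be a $\mathbb G_m$-equivariant one-dimensional sheaf on $Y$ with proper
support. Then $\nu(G)=(-1)^{\ext^1(G,G)-\hom(G,G)}$.
\end{lemma}

\begin{proof}
The bundle $p^*(\O\oplus\O(1,0)\oplus\O(1,1)\oplus\O(2,1))$ is tilting. Its
endomorphism algebra is the Jacobi algebra of the oriented $4$-cycle with doubled
arrows and potential $W=\sum\epsilon^{ij}\epsilon^{kl}a_ib_kc_jd_l$; see
\cite{BS,Se}. In Cox coordinates $t_0,t_1,x_0,x_1,y$, the arrows are $a_i=c_i=t_i$,
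$b_k=x_k$ and $d_l=x_ly$. So $W$ has weight two.

After twisting $G$ by a sufficiently positive line bundle, a neighbourhood of $G$
is open in the quotient of $\mathrm{Crit}(\operatorname{Tr}W)\subset\A^N$ by the
gauge group. The equivariant structure of $G$ gives a linear action of
$\mathbb G_m$ on $\A^N$ which fixes the point $z$ representing $G$, and for which
$\operatorname{Tr}W$ has weight two. Hence the square of the monodromy acts
trivially on the cohomology of the Milnor fibre $F_z$.

By \cite[Thm.~1.1]{DL}, the Lefschetz number of the square of the monodromy is the
Euler characteristic of the space of $2$-jets $\varphi(s)$ at $z$ with
$\operatorname{Tr}W(\varphi)\equiv s^2\bmod s^3$. This space is
$\A^N\times\{h=1\}$, where $h$ is the quadratic part of $\operatorname{Tr}W$ at
$z$. So $\chi(F_z)=1-(-1)^{\rk h}$. The Behrend function of the critical locus at
$z$ is $(-1)^N(1-\chi(F_z))=(-1)^{N-\rk h}$. Finally, $N-\rk h$ is the dimension of
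its tangent space, and subtracting the dimension of the gauge group gives
$\ext^1(G,G)-\hom(G,G)$.
\end{proof}

We use three groups containing $\mathbb G_m$, which we describe by their gradings.
In each, $\deg x=(1,0)$ and $\deg y=(0,1)$.
\begin{itemize}
\item The torus $\bT$ has character group $\Z^2$, and $\deg t=0$. It preserves $C_0$.
\item The torus $\bT'$ has character group $\Z^2$, and $\deg t=(-3,3)$. It preserves
$C_1$.
\item The group $\bH=\bT\cap\bT'\cong\mathbb G_m\times\mu_3$ has character group
$\Z^2/(3,-3)$. It commutes with $\iota$ and preserves all three curves.
\end{itemize}
Put $\kappa=-\deg(txy)$. The equation $2w=\kappa$ has no solution for $\bT$. For
$\bT'$ and $\bH$ it has the unique solution $\sigma=(1,-2)$.

Let $G$ be equivariant for one of these groups. Let $e_w$ be
$\ext^1(G,G)-\hom(G,G)$ in degree $w$, and let $v_w$ be $\chi_S(p_*G,p_*G)$ in
degree $w$. Serre duality on $Y$ gives $\chi_Y(G,G)_w=e_{\kappa-w}-e_w$. The
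resolution
\[
0\to p^*(p_*G\otimes K_S^{-1})\to p^*p_*G\to G\to0
\]
and Serre duality on $S$ give $\chi_Y(G,G)_w=v_w-v_{\kappa-w}$. So $e_w+v_w$ is
invariant under $w\mapsto\kappa-w$. As $\sum v_w=-c_1(p_*G)^2$ is even,
Lemma~\ref{lem:parity} yields
\begin{equation}\label{parity}
\nu(G)=1\ \text{ for }\bT,\qquad\nu(G)=(-1)^{e_\sigma+v_\sigma}\ \text{ for }\bT'
\text{ and for }\bH.
\end{equation}

\subsection{A rank two bundle}
Let $G$ be an $\bH$-invariant modification of $\O_{C_i}$. Let $\mathscr T$ be the
degree $\sigma$ part of $\mathbf R\pi_*\mathbf R\mathscr Hom(G,G)$, with cohomology
sheaves $\mathscr T^j$ on $B$. Over $\K=\C(t)$ we have $G=\K[x,y]/(x^3,y^3)$.
Therefore $\mathscr T^0$ is torsion, and the generic fibre of $\mathscr T^1$ has a
basis given by the first order deformations
\[
\alpha\colon(x^3,y^3)\mapsto(0,xy),\qquad\beta\colon(x^3,y^3)\mapsto(xy,0).
\]
Note that $\iota^*\alpha=t^{-4}\alpha$ and $\iota^*\beta=t^2\beta$. We put
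\[
\Lambda(G)=\mathscr T^1/\mathrm{torsion}\ \subset\ \K\alpha\oplus\K\beta.
\]

\begin{lemma}\label{lem:lattice}
The stalk of $\Lambda(\O_{C_1})$ at $0$ is generated by $\alpha+2t^{-1}\beta$ and
$\beta$. For every $G$, the line bundle $\det\Lambda(G)$ is generated by
$\alpha\wedge\beta$ over $\A^1$, and it has degree $-2$.
\end{lemma}

\begin{proof}
Over $\O_{B,0}$, the group $\Ext^1(\O_{C_1},\O_{C_1})$ surjects onto the sections of
the normal bundle. On the first chart, a section of degree $\sigma$ is given by
\[
f_1=y^3-tx^3\mapsto a\,xy,\qquad f_2=t^2x^3\mapsto b\,xy,\qquad a,b\in\O_{B,0}.
\]
Its generic value is $(a+t^{-1}b)\alpha+t^{-2}b\,\beta$. On the second chart, the
generator $-x^{-3}f_1$ is sent to $-ax'^4y'$, which is regular. Since
$y^6=f_1^2+2tx^3f_1+x^3f_2$, the generator $y'^6$ is sent to $(2ta+b)x'^{-14}y'$.
On this chart $t=x'^9y'^3$ and $t^2=0$, so regularity means $b\equiv-2ta\bmod t^2$.
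This gives the first claim.

For $\O_{C_0}$, the vectors $\alpha,\beta$ are a basis over $\A^1$. Using $\iota$,
we get the second claim for $G=\O_{C_i}$. In general, relative duality gives
$\mathscr T\cong\mathscr T^\vee\otimes K_B[-2]$. Hence $\Lambda(G)$ has a perfect
pairing with values in $K_B$. The generic fibre of this pairing does not depend on
$G$, so neither does $\det\Lambda(G)\subset\K\,\alpha\wedge\beta$.
\end{proof}

Projection to $\K\alpha$ gives an exact sequence $0\to L'\to\Lambda(G)\to L\to0$
with $L'\cong L^{-1}(-2)$. Let $\rho(G)$ be the rank of the connecting map
$H^0(L)\to H^1(L')$. For $G=\O_{C_i}$ we have $L\cong\O(-4)$, and so $\rho=0$.

\begin{prop}\label{prop:factor}
One has
\[
\nu(G)=\nu(\O_{C_i})\,(-1)^{\rho(G)}\prod_{s\in B}\varepsilon_s(G),
\]
where the sign $\varepsilon_s(G)$ depends only on the inclusion $\O_{C_i}\subset G$
over $\O_{B,s}$, and equals $1$ if that inclusion is an equality.
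\end{prop}

\begin{proof}
By the Leray spectral sequence,
$e_\sigma=h^0(\Lambda)+\ell(\mathscr T^1_{\mathrm{tors}})-\ell(\mathscr T^0)$.
Moreover,
\[
h^0(\Lambda)=h^0(L)+h^1(L)-\rho\equiv\deg L+1+\rho\pmod2.
\]
The two lengths and $\deg L$ differ from their values for $\O_{C_i}$ by sums of local
terms. So does $v_\sigma$, by bilinearity of $\chi_S$, because $G/\O_{C_i}$ is
zero-dimensional. Now apply \eqref{parity}.
\end{proof}

\section{Local calculations}

We determine the stalks of $\Lambda(G)$ and the signs $\varepsilon_s(G)$, and we
compute the generating series attached to a point of $\C^\times$.

\subsection{The fibres over $\C^\times$}
Let $s\in\C^\times$. The monomials $x^iy^j$ with $0\leq i,j\leq2$ have distinct
$\bH$-degrees. So, over $\O_{B,s}$, an $\bH$-invariant modification has a basis
$(t-s)^{-\tau_{ij}}x^iy^j$. Here $\tau$ is a $3\times3$ \emph{reverse plane
partition}, that is, an array of non-negative integers which increases weakly in
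$i$ and in $j$. Write $|\tau|=\sum\tau_{ij}$ and
\[
(a,a')=(\tau_{10},\tau_{01}),\qquad(b,c,b')=(\tau_{20},\tau_{11},\tau_{02}),
\qquad(d,d')=(\tau_{21},\tau_{12}).
\]
Let $\delta(\tau)$ be the largest of the four numbers
\begin{equation}\label{delta}
\begin{gathered}
\min(a-a',\,b-c),\qquad\min(c-b',\,d-d'),\\
\min(c-b',\,b-b',\,b-c),\qquad\min(a-a',\,b-b',\,d-d').
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:generic}
The stalk $\Lambda_s$ is generated by $(t-s)^{-\delta(\tau)}\alpha$ and
$(t-s)^{\delta(\tau)}\beta$, and $\varepsilon_s=1$. Transposing $\tau$ changes the
sign of $\delta(\tau)$.
\end{lemma}

\begin{proof}
The module is $\bT$-invariant, so $\Lambda_s$ is generated by multiples of $\alpha$
and $\beta$. A self-extension is given by a pair of $\O_{B,s}$-linear operators
$(\xi,\eta)$ with $[x,\eta]+[\xi,y]=0$. In the $\bT$-degree of $\alpha$, the only
matrix entries are
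\[
\eta(x^iy^{j+1})=\eta_{ij}\,x^{i+1}y^j\quad(i,j\in\{0,1\}),\qquad\xi(y^2)=\xi_0\,x^2.
\]
The equations are $\eta_{10}=\eta_{00}+\xi_0$ and $\eta_{01}=\eta_{11}+\xi_0$, and
the class of the extension is $(\eta_{00}+\eta_{01})\alpha$. The entries
$\eta_{00},\eta_{10},\eta_{01},\eta_{11},\xi_0$ may have poles of order at most
$a-a'$, $b-c$, $c-b'$, $d-d'$, $b-b'$ respectively.

The solutions are the flows in a bridge network, with source edges
$\eta_{00},\eta_{01}$, sink edges $\eta_{10},\eta_{11}$ and bridge $\xi_0$. The total
flow can have a pole of order $m$ if some path from source to sink allows that order
on every edge. If no path does, then some cut forbids it on every edge, and so the
total flow cannot. The four paths give \eqref{delta}.

The exponent of $\beta$ follows from Lemma~\ref{lem:lattice}, and exchanging $x$ and
$y$ gives the claim on transposes. Finally, modify $\O_{C_0}$ by $\tau$ over $s$
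only. The result is $\bT$-equivariant, so $\nu=1$ by \eqref{parity}, and $\rho=0$.
Proposition~\ref{prop:factor} gives $\varepsilon_s=1$.
\end{proof}

\subsection{The fibre over $0$}
Let $\Sigma$ be the set of $\bH$-invariant modifications of $\O_{C_1}$ supported
over $t=0$. For $P\in\Sigma$, write $G_P$ for the sheaf and $|P|$ for the length of
$G_P/\O_{C_1}$. This quotient is a graded submodule of the local cohomology of
$\O_{C_1}$ at the origins of the two charts. The local cohomology has the basis
\begin{equation}\label{monomials}
\begin{gathered}
t^kx^iy^j\quad(0\leq i,j\leq2,\ k\leq1),\qquad
t^kx^iy^j\quad(i<0,\ 0\leq j\leq2,\ k=0,1),\\
x'^iy'^j\quad(i<0,\ 0\leq j\leq5).
\end{gathered}
\end{equation}
At each origin, the monomials of a given $\bH$-degree span a uniserial
$\C[t]$-module. So $G_P/\O_{C_1}$ is spanned by monomials. In particular $G_P$ is
$\bT'$-invariant, and there are finitely many $P$ of each length.

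\begin{lemma}\label{lem:special}
For $P\in\Sigma$, the stalk $\Lambda_0$ is of one of two kinds:
\begin{enumerate}
\item \emph{split}: generated by $t^{-m}\alpha$ and $t^m\beta$, for some $m\in\Z$;
\item \emph{tilted}: generated by $\alpha+\lambda t^{-1}\beta$ and $\beta$, for some
$\lambda\in\C^\times$.
\end{enumerate}
The sign $\varepsilon(P):=\varepsilon_0(G_P)$ equals $\nu(G_P)/\nu(\O_{C_1})$.
\end{lemma}

We put $\lambda=0$ in the first case and $m=0$ in the second.

\begin{proof}
The lattice $\Lambda_0$ is $\bT'$-invariant. The $\bT'$-weight spaces are $t^kU$,
where $U=\C\alpha\oplus\C t^{-1}\beta$. By Lemma~\ref{lem:lattice}, $\Lambda_0$ is
therefore generated by $t^{-j}u$ and $t^{j+1}u'$, for some basis $u,u'$ of $U$ and
some $j\geq0$. If $u$ lies on a coordinate axis, $\Lambda_0$ is split.

Otherwise, consider the automorphism $y\mapsto(1+t)y$ near the fibre. It commutes
with $\bH$ and preserves $C_1$. On each $\bH$-weight space of functions on $C_1$
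with poles at the origin of a chart, it acts by a power of $1+t$. So it preserves
$G_P$ and $\Lambda_0$. It multiplies $\alpha$ by $(1+t)^{-2}$ and $\beta$ by $1+t$.
Applying it to $t^{-j}u$ gives $t^{1-j}U\subset\Lambda_0$. Hence $j=0$ and
$\Lambda_0$ is tilted.

In the split case $\Lambda(G_P)=L\oplus L'$, and in the tilted case
$L\cong\O(-4)$. So $\rho(G_P)=0$, and Proposition~\ref{prop:factor} gives the sign.
\end{proof}

Let $f$, $g$, $g_4\in\Z[[q]]$ be the sums of $\varepsilon(P)q^{|P|}$ over all of
$\Sigma$, over the tilted $P$, and over the $P$ with $m\geq4$, respectively. The
trivial modification is tilted by Lemma~\ref{lem:lattice}. Thus $g(0)=1$. The next
statement is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:rational}
The series $f$, $g$ and $g_4$ are rational.
\end{prop}

\subsection{Reverse plane partitions}
Set $Z(q,z)=\sum_\tau q^{|\tau|}z^{\delta(\tau)}$. For $k=0,1,2$, put
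\[
r_k=q^{6+3k},\qquad\gamma_k=\frac{(-1)^kq^{k(k+1)/2}}{\qq9\,(q)_{2-k}\,(q)_{6+k}}.
\]

\begin{prop}\label{prop:Z}
One has
\[
Z(q,z)=\sum_{k=0}^2\frac{\gamma_k(1-r_k)(1-r_k^2)}{(1-r_kz)(1-r_kz^{-1})}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:generic}, $Z$ is invariant under $z\mapsto z^{-1}$. So it suffices
to show that
\begin{equation}\label{cumulative}
\sum_{\delta(\tau)\geq m}q^{|\tau|}=\sum_k\gamma_kr_k^m\qquad\text{for }m\geq0.
\end{equation}
Subtracting $\tau_{00}$ from all entries gives a factor $\qq9^{-1}$. Summing over
$\tau_{22}$ gives $\qq1^{-1}q^{\max(d,d')}$. We omit the factor $\qq1^{-1}\qq9^{-1}$
until the end. By \eqref{delta}, $\delta(\tau)\geq m$ holds in exactly the following
disjoint cases.
\begin{enumerate}
\item[(I)] $b\geq c+m$; and either $b'\leq c-m$, or else $b'>c-m$ and $a\geq a'+m$.
\item[(II)] $b<c+m$ and $d\geq d'+m$; and either $b'\leq c-m$, or else
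$c-m<b'\leq b-m$ and $a\geq a'+m$.
\end{enumerate}
Both force $c\geq a'+m$. Fix $a'$ and $c$, and put
\[
u=q^c,\qquad v=q^{c+m},\qquad\omega=q^{a'}\sum_{j=a'}^{c-m}q^j.
\]

In case (II), apply $(a,b')\mapsto(b'+m,a-m)$ to the second alternative. This
preserves $a+b'$ and merges the two alternatives into the range $a'\leq b'\leq c-m$,
$0\leq a\leq b<c+m$. The conditions on $d,d'$ are $d'\geq c$ and $d\geq d'+m$. So (II)
contributes
\[
\omega u\cdot\frac{(1-v)(1-qv)}{\qq1\qq2}\cdot\frac{uv^2}{\qq2\qq3}.
\]

For case (I), let $T(i,j)=\sum_{d\geq i,\,d'\geq j}q^{d+d'+\max(d,d')}$. Summing
geometric series, we find
\begin{gather*}
T(i,j)=T(j,i)=\frac{q^{2i+j}}{\qq1\qq2}-\frac{q^{3i+1}}{\qq2\qq3}\quad(i\geq j),
\qquad\sum_{i\geq0,\,j\geq1}q^{i+j}T(i,j)=\frac{q^3\qq6}{(q)_5},\\
\Phi(j):=\sum_{b\geq c+m}q^bT(b,j)
=\frac{q^jv^3}{\qq1\qq2\qq3}-\frac{qv^4}{\qq2\qq3\qq4}\quad(j\leq c+m).
\end{gather*}
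On the terms with $b'\leq c$, the same substitution gives the range
$0\leq a\leq c+m$. Adding the terms with $c<b'\leq c+m$ and those with $b'>c+m$, we
see that (I) contributes
\[
\omega u\,\frac{1-qv}{\qq1}\,\Phi(c)+\omega v\sum_{j=c+1}^{c+m}q^j\Phi(j)
+\omega v^6\,\frac{q^3\qq6}{(q)_5}.
\]
In the sum of (I) and (II), the terms in $u^2v^3$, $u^2v^4$ and $uv^5$ cancel. What
remains is
\[
\omega\left(\frac{u^2v^2}{\qq1\qq2^2\qq3}-\frac{q\,uv^4}{(q)_4}
+\frac{q^3v^6}{\qq2\qq3\qq4\qq5}\right).
\]
Now $v=q^mu$ and $\sum_{a',c}\omega u^j=q^{jm}/\qq j\qq{j+1}\qq{j+2}$. Restoring the
omitted factor gives \eqref{cumulative}.
\end{proof}

\section{An irrational local series}

Let $\theta(q)\in\Z[[q]]$ be the coefficient of $z^4$ in $z\,\partial_z\log Z(q,z)$.
We express $\PT_{\mathscr I_C}$ modulo $3$ in terms of $\theta$, and then show that
$\theta$ is irrational modulo $3$.

\subsection{The sum over the fixed locus}

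\begin{prop}\label{prop:sum}
One has
\[
\sum_{n\geq0}\chi(\mathcal P_n^{\bH},\nu(G))\,q^n
=\nu(\O_C)\,\bigl(f^2-4gg_4+4g^2\theta\bigr).
\]
\end{prop}

\begin{proof}
An $\bH$-invariant modification of $\O_C$ consists of $P_0,P_\infty\in\Sigma$, the
second transported by $\iota$, and of distinct points $s_1,\dots,s_k\in\C^\times$
labelled by non-zero reverse plane partitions $\tau_1,\dots,\tau_k$. By
Proposition~\ref{prop:factor} and Lemma~\ref{lem:generic},
\[
\nu(G)=\nu(\O_C)\,\varepsilon(P_0)\varepsilon(P_\infty)(-1)^{\rho(G)}.
\]
Let $(m_0,\lambda_0)$ and $(m_\infty,\lambda_\infty)$ be given by
Lemma~\ref{lem:special}, and put
\[
\Delta=\sum_i\delta(\tau_i),\qquad h(t)=\prod_i(t-s_i)^{\delta(\tau_i)}.
\]
Over $\C^\times$, the bundle $\Lambda(G)$ has basis $h^{-1}\alpha$, $h\beta$. The
space $H^0(L)$ consists of the sums $\sum a_jt^jh^{-1}\alpha$ over
$-m_0\leq j\leq\Delta-4+m_\infty$. The space $H^1(L')$ has \v Cech basis $t^jh\beta$,
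where $2-\Delta-m_\infty<j<m_0$. Comparing lifts near $0$ and near $\infty$, we find
that the connecting map is
\begin{equation}\label{connecting}
\sum a_jt^jh^{-1}\alpha\ \longmapsto\
\bigl(\lambda_0h(0)^{-2}a_0\,t^{-1}-\lambda_\infty a_{\Delta-4}\,t^{3-\Delta}\bigr)h\beta.
\end{equation}
So $\rho$ depends only on $P_0$, $P_\infty$ and $\Delta$, with one exception. If both
ends are tilted and $\Delta=4$, then $\rho=0$ when
$h(0)^2=\lambda_0/\lambda_\infty$, and $\rho=1$ otherwise.

Suppose $k=0$. Then $\rho=1$ if one end is tilted and the other has $m\geq4$, and
$\rho=0$ in all other cases. These points contribute $f^2-4gg_4$.

Now fix $P_0$, $P_\infty$ and a multiset of $k\geq1$ labels, with multiplicities
$k_1,k_2,\dots$. The corresponding stratum is in constructible bijection with a
configuration space of labelled points in $\C^\times$. Its Euler characteristic is
zero. So it contributes only in the exceptional case. There the integral of
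$(-1)^\rho$ is twice the Euler characteristic of the locus
$h(0)^2=\lambda_0/\lambda_\infty$, which is a union of two fibres of the function
$h(0)$.

This function has weight $\Delta=4$ under scaling of the points. On ordered
configurations, each of its fibres is therefore an unramified cover of degree $4$ of
the space of $k-1$ ordered distinct points in $\C^\times\setminus\{1\}$. That space
has Euler characteristic $(-1)^{k-1}(k-1)!$. So the integral of $(-1)^\rho$ over the
stratum is
\[
2\cdot2\cdot4\cdot\frac{(-1)^{k-1}(k-1)!}{k_1!\,k_2!\cdots}.
\]
The last factor is the coefficient with which the multiset occurs in the expansion of
$\log Z$. Summing over multisets with $\Delta=4$, and over tilted $P_0$ and
$P_\infty$, gives $4g^2\theta$.
\end{proof}

\subsection{Irrationality}

\begin{prop}\label{prop:irr}
The image of $\theta$ in $\mathbb F_3[[q]]$ does not lie in $\mathbb F_3(q)$.
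\end{prop}

\begin{proof}
We work in characteristic $3$. By Proposition~\ref{prop:Z}, the numerator of $Z$ is
\[
\sum_k\gamma_k(1-r_k)(1-r_k^2)\prod_{l\neq k}\bigl(1+r_l^2-r_l(z+z^{-1})\bigr).
\]
This is a quadratic polynomial in $z+z^{-1}$. Its coefficients have $q$-adic
valuations $0$, $7$, $18$, each attained by a single term. By the Newton polygon and
Hensel's lemma,
\[
Z=c\cdot\frac{\prod_{i=1}^2(1-\zeta_iz)(1-\zeta_iz^{-1})}
{\prod_{k=0}^2(1-r_kz)(1-r_kz^{-1})},
\]
where $c,\zeta_1,\zeta_2\in\mathbb F_3[[q]]$ have valuations $0$, $7$, $11$. Hence
\[
\theta=r_0^4+r_1^4+r_2^4-\zeta_1^4-\zeta_2^4.
\]

Suppose that $\theta$ is rational. The field $\mathbb F_3(q,\zeta_1,\zeta_2)$ is
Galois over $\mathbb F_3(q)$, and an automorphism sends $\{\zeta_1,\zeta_2\}$ to
$\{\zeta_1^{\pm1},\zeta_2^{\pm1}\}$. It fixes $\zeta_1^4+\zeta_2^4$, so comparing
valuations shows that both signs are positive. Thus the symmetric functions of
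$\zeta_1,\zeta_2$ are rational, and
\begin{equation}\label{square}
\frac{Z(q,-1)}{Z(q,1)}
=\left(\prod_i\frac{1+\zeta_i}{1-\zeta_i}\prod_k\frac{1-r_k}{1+r_k}\right)^2
\end{equation}
is a square in $\mathbb F_3(q)$.

We evaluate the left hand side at $q=1$. Put $\epsilon=1-q$. If $j=3^aj'$ with
$3\nmid j'$, then $\qq j$ has leading term $j'\epsilon^{3^a}$. By Stanley's hook
formula for reverse plane partitions \cite{St},
\[
Z(q,1)=\frac1{\qq1\qq2^2\qq3^3\qq4^2\qq5}=-\epsilon^{-15}+\cdots.
\]
On the other hand, $Z(q,-1)=\sum_k\gamma_k(1-r_k)^2/(1+r_k)$. Each $\gamma_k$ has a
pole of order $21$, and $\gamma_0$ and $\gamma_2$ have leading coefficient $1$. So the
terms $k=0$ and $k=2$ both start with $2\epsilon^{-15}$, and the term $k=1$ has a pole
of order $3$. Hence $Z(q,-1)=\epsilon^{-15}+\cdots$. The function \eqref{square}
therefore takes the value $-1$ at $q=1$. This is not a square in $\mathbb F_3$, a
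contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The group $\bH\cong\mathbb G_m\times\mu_3$ acts on $\mathcal P_n$ and preserves
$\nu(G)$. So $\chi(\mathcal P_n,\nu(G))\equiv\chi(\mathcal P_n^\bH,\nu(G))$ modulo
$3$. We have $\nu(\O_C)=\pm1$ by Lemma~\ref{lem:parity}. Now \eqref{PTG} and
Proposition~\ref{prop:sum} give
\[
\PT_{\mathscr I_C}(-q)\equiv\pm\bigl(f^2-gg_4+g^2\theta\bigr)\pmod3.
\]
By Fatou's lemma, a rational series in $\Z[[q]]$ has rational reduction modulo $3$.
This applies to $f$, $g$, $g_4$ by Proposition~\ref{prop:rational}, and $g$ is
non-zero modulo $3$ because $g(0)=1$. If $\PT_{\mathscr I_C}$ were rational, then
$\theta$ would be rational modulo $3$. This contradicts Proposition~\ref{prop:irr}.
\end{proof}

\subsection{Higher rank}

\begin{corollary}\label{cor:rank}
Let $X$ be as in Theorem~\ref{thmB}. Let $E$ be a vector bundle of rank $r\geq2$ with
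$\nu(E)\neq0$, for instance $\O_X^r$. Then there is a subsheaf $\F\subset E$ of
homological dimension one, with $\F^{**}=E$, such that $\PT_\F(q)$ is not rational.
If $E$ is slope stable, so is $\F$.
\end{corollary}

\begin{proof}
Choose a line bundle $N$ such that $E^*\otimes N|_C$ is globally generated and has no
$H^1$. A general section gives a surjection $E\to N|_C$. Let $\F$ be its kernel. The
complexes counted by $\PT_\F$ are $J=[E\to G\otimes N]$, where $G$ is a modification
of $\O_C$. For all of them $\Ext^{>0}(E,G\otimes N)=0$.

Consider the stack of maps from a vector bundle to a one-dimensional sheaf, near
$E\to G\otimes N$. By this vanishing, forgetting the map is smooth of relative
dimension $r\chi(G\otimes N)$. The morphism from the deformation complex of the map
to $\RHom(J,J)$ has cone $\RHom(G\otimes N,E)[1]$, which lies in degree $2$ by Serre
duality. So passing to the complex is \'etale. It follows that
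$\nu(J)=(-1)^{r\chi(G\otimes N)}\nu(E)\nu(G)$, and therefore
$\PT_\F(q)=\pm\nu(E)\,\PT_{\mathscr I_C}((-1)^{r-1}q)$.
\end{proof}

\appendix
\section{Rationality of the contribution of one fibre}\label{app}

Here we prove Proposition~\ref{prop:rational}. The monomials \eqref{monomials} lie on
$21$ half-lines, which fall into three families. There are nine in the direction
$t^{-1}$, six in the direction $x^{-1}$ and six in the direction $x'^{-1}$. An element
$P\in\Sigma$ consists of an initial segment of each half-line. The lengths of these
segments identify $\Sigma$ with a Presburger subset of $\mathbb N^{21}$, and $|P|$ is
their sum.

A Presburger set has a rational generating function, and a Presburger counting
function is piecewise quasi-polynomial \cite{Wo}. By Lemma~\ref{lem:special} and
\eqref{parity} for $\bT'$, it is enough to show that the following conditions on $P$
are Presburger:
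\[
v_\sigma\text{ is even};\qquad e_\sigma\text{ is even};\qquad P\text{ is tilted};
\qquad m\geq4.
\]
All degrees in this appendix are $\bT'$-degrees.

\subsection*{The first condition}
Let $Q$ be the character of $G_P/\O_{C_1}$ at one of the two origins, and
$\overline Q$ its dual. By bilinearity and local free resolutions, this origin
contributes to $\chi_S(p_*G_P,p_*G_P)$ a combination of $Q$, $\overline Q$ and
$Q\overline Q$ whose coefficients are fixed Laurent polynomials. So, up to a constant,
$v_\sigma$ is a fixed linear combination of numbers of monomials of $P$ with a given
degree, and of numbers of pairs with a given difference of degrees. These are
Presburger counting functions. Hence the parity of $v_\sigma$ has Presburger level
sets.

\subsection*{The other three conditions}
The element $P$ is tilted if and only if $\Lambda_0\cap U$ is a line other than a
coordinate axis. It has $m\geq4$ if and only if $t^{-4}\alpha\in\Lambda_0$. So the
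three conditions are determined by the following data, for
$w\in\{\sigma,\ \sigma-4\deg t\}$:
\begin{itemize}
\item the dimensions of $\Hom_Y(G_P,G_P)_w$ and $\Ext^1_Y(G_P,G_P)_w$;
\item the image of $\Ext^1_{\pi^{-1}(\A^1)}(G_P,G_P)_w$ in $\K\alpha\oplus\K\beta$.
\end{itemize}
List the lengths in one family, together with $0$, in increasing order. A \emph{gap}
is a difference between consecutive terms.

\begin{lemma}
There is a constant $N$ with the following property. Suppose that one family has a gap
larger than $N$, and let $P'$ be obtained from $P$ by adding $1$ to the lengths in that
family above the gap. Then $P\in\Sigma$ if and only if $P'\in\Sigma$, and the data
above agree for $P$ and $P'$.
\end{lemma}

\begin{proof}
Let $u\in\{t,x,x'\}$ be the variable of the family, and work in its chart. Choose a
homomorphism $d\colon\Z^2\to\Z$ whose values on the degrees of the coordinates are,
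respectively,
\[
d(t,x,y)=(3,0,1),\qquad d(t,x,y)=(0,1,1),\qquad d(t,x',y')=(9,1,0).
\]
For a pure one-dimensional sheaf $E$, let $E^\circ\supset E$ be its module of sections
on the complement of the origin. The functor $E\mapsto E^\circ$ is exact. In
sufficiently negative $d$-degrees, $\O_{C_1}^\circ$ is spanned by the half-lines of our
family, and $u$ acts bijectively on it.

The gap gives an interval of such degrees, of length tending to infinity with $N$, in
which no segment of $P$ ends. Multiplication
$u\colon(G_P)_\gamma\to(G_P)_{\gamma+\deg u}$ is bijective when $d(\gamma)$ lies in
this interval. After shrinking the interval by a bounded amount, the same holds for the
twist of $G_P$ by $w$. By the five lemma, it holds for every equivariant extension $E$
of $G_P$ by this twist.

Let $c$ be the midpoint of the interval, and define $E'\subset E^\circ$ by
\[
E'_\gamma=E_\gamma\ \text{ if }d(\gamma)\geq c,\qquad
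E'_\gamma=u^{-1}E_{\gamma+\deg u}\ \text{ if }d(\gamma)<c.
\]
The two formulas agree throughout the interval, and the coordinates change $d$ by at
most $9$. So $E'$ is a submodule. The operation $E\mapsto E'$ is an exact $\C$-linear
functor which changes nothing away from the origin. It sends $G_P$ and its twist to
$G_{P'}$ and its twist. Its inverse, defined in the same way on extensions for $P'$,
replaces $E'_\gamma$ by $uE'_{\gamma-\deg u}$ for $d(\gamma)<c$. Hence it identifies the
groups $\Hom_w$ and $\Ext^1_w$ for $P$ and $P'$, over $Y$ and over $\pi^{-1}(\A^1)$,
compatibly with restriction to the generic fibre.
\end{proof}

By the lemma, the data depend only on the order of the lengths in each family and on
the gaps truncated at $N+1$. They are therefore constant on the pieces of a finite
Presburger partition of $\Sigma$. This proves Proposition~\ref{prop:rational}.\qed

\end{document}
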